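\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}
\usepackage[bookmarks=false]{hyperref}

\title[Unique product decomposition in measure equivalence]{A short proof of unique product decomposition for biexact groups in measure equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\car}{\curvearrowright}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

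\begin{document}

\begin{abstract}
Ding and Drimbe proved that if a product $\Lambda_1\times\Lambda_2$ of i.c.c.\ groups is measure equivalent to a product of nonamenable biexact groups, then $\Lambda_1$ and $\Lambda_2$ are measure equivalent to complementary subproducts. We give a short, self-contained proof that uses no operator algebras and needs neither the i.c.c.\ assumption nor exactness. The flip automorphism argument of the original proof is replaced by counting the nonamenable coordinates of one explicit cocycle. We also include a direct proof of their relative solidity theorem.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{coupling} of countable groups $\Gamma$ and $\Lambda$ is a nonzero standard $\sigma$-finite measure space with a measure preserving action of $\Gamma\times\Lambda$, on which each of the two groups acts freely with a fundamental domain of finite measure. Following Gromov \cite{Gr93}, groups that admit a coupling are called \emph{measure equivalent}. We are concerned with how much of a direct product decomposition survives measure equivalence.

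Monod and Shalom \cite{MS06} showed that the factors of a product of $n$ torsion-free non-elementary hyperbolic groups can be recovered, up to measure equivalence, from any measure equivalent product of at least $n$ nontrivial torsion-free groups. Sako \cite{Sa09} obtained the corresponding result for a product of $n$ biexact groups and a product of at least $n$ nonamenable groups. For II$_1$ factors, the prime factorization theorem of Ozawa and Popa \cite{OP04} also describes decompositions into \emph{fewer} than $n$ factors. Its measure equivalence analogue was established by Drimbe, Hoff and Ioana \cite{DHI19} for hyperbolic groups, and by Ding and Drimbe \cite[Theorem A]{DD25} for biexact groups.

The purpose of this paper is to give an elementary proof of the last result, in the following slightly stronger form. Recall that a group is biexact precisely when it is exact and has property (S); see Definition~\ref{def:S}.

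\begin{main}\label{thm:A}
Let $\Gamma_1,\dots,\Gamma_n$ be nonamenable groups with property {\rm(S)}, for instance nonamenable biexact groups. Let $\Lambda_1,\Lambda_2$ be any countable groups whose product is measure equivalent to $\Gamma_1\times\dots\times\Gamma_n$.

Then $\{1,\dots,n\}$ splits as $T_1\sqcup T_2$ in such a way that, for $i=1,2$, the groups $\Lambda_i$ and $\prod_{k\in T_i}\Gamma_k$ are measure equivalent.
\end{main}

An empty product is the trivial group, so $T_i=\emptyset$ exactly when $\Lambda_i$ is finite. In \cite[Theorem A]{DD25} the groups $\Gamma_k$ are also exact and the groups $\Lambda_i$ are i.c.c.

The proof in \cite{DD25} has two main ingredients. The first is the relative solidity theorem below \cite[Theorem C]{DD25}, together with technical variants of it. These are obtained there from the theory of biexact von Neumann algebras \cite{DP23}.

\begin{main}\label{thm:B}
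Let $\Gamma$ have property {\rm(S)}. Consider free p.m.p.\ actions of countable groups $\Gamma\times\Sigma$ and $\Lambda$ on $(X,\mu)$ with the same orbits, and put $A=L^\infty(X)$ and $M=A\rtimes(\Gamma\times\Sigma)=A\rtimes\Lambda$.

If a subgroup $\Delta<\Lambda$ satisfies $A\rtimes\Delta\not\prec_M A\rtimes\Sigma$, then $A\rtimes C_\Lambda(\Delta)$ is amenable relative to $A\rtimes\Sigma$ inside $M$.
\end{main}

An elementary substitute for this ingredient is already known. Ioana and Tucker-Drob \cite[Theorem 3.7]{ITD25} proved that a cocycle from an ergodic action of a product of two groups into a group with property (S) is amenable on the first factor or essentially trivial on the second. We reprove this as Proposition~\ref{prop:dichotomy}.

This dichotomy leaves the main difficulty of Theorem~\ref{thm:A} open. Let $c=(c_1,\dots,c_n)$ be the cocycle of $\Lambda_1\times\Lambda_2$ into $\Gamma=\prod_k\Gamma_k$ given by an ergodic coupling, and let $T_i$ be the set of $k$ for which $c_k$ is nonamenable on $\Lambda_i$. The dichotomy makes $T_1$ and $T_2$ disjoint, as in \cite[Lemma 5.1]{DD25}. If they cover $\{1,\dots,n\}$, an argument of Sako finishes the proof.\footnote{This reduction is due to Ding and Drimbe. It is sketched in a commented-out passage of the arXiv source of \cite{DD25}.} One must therefore exclude that some $c_k$ is amenable on both $\Lambda_1$ and $\Lambda_2$. For hyperbolic groups this can be done by passing to normalizers; see \cite{PV14} and \cite[Theorem 3.1]{ITD25}. That method does not extend to biexact groups, as the example $\Z^2\rtimes\SL_2(\Z)$ \cite{Oz09} shows. The second ingredient of \cite{DD25} is instead the flip automorphism method of Isono and Marrakchi \cite{IM22}, in the relative form of \cite{Dr23}. It locates $2n$ commuting subalgebras in a fourfold tensor product, matches them with the factors of $\Gamma$, and carries the resulting intertwinings back through the flip and a comultiplication.

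Our contribution is to replace this second ingredient by the inequality
\[
n\le |T_1|+|T_2|.
\]
To prove it, we let $\Lambda_1$ and $\Lambda_2$ act on \emph{separate copies} of the base space of $c$. This produces a finite-to-one cocycle of $\Gamma$ into $\Gamma\times\Gamma$, and at most $|T_1|+|T_2|$ of its $2n$ coordinates are nonamenable. On the other hand, each of the $n$ factors of $\Gamma$ needs a nonamenable coordinate of its own. The use of two copies was suggested by the flip method, and the pigeonhole argument follows \cite{OP04} and \cite[Theorem 29]{Sa09}. The gain is that only a number has to be read off from the auxiliary space, so no intertwining has to be carried back from it. The only outside results used for Theorem~\ref{thm:A} are the ergodic decomposition and Reiter's criterion for amenability.

\medskip
{\bf Organization of the paper.}
Section~\ref{sec:prelim} collects the facts we need about cocycles and couplings, including Sako's argument. Section~\ref{sec:solid} proves the cocycle dichotomy and Theorem~\ref{thm:B}. Section~\ref{sec:proof} contains the new step and the proof of Theorem~\ref{thm:A}. Von Neumann algebras are used only in Subsection~\ref{sec:B}, on which Theorem~\ref{thm:A} does not depend.

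\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology}
Groups are countable, measure spaces are standard, maps are Borel, and null sets are ignored. Probability measure preserving (p.m.p.) actions need not be free. A group $G$ carries the counting measure, and acts by left translation on the set $\Prob(G)\subset\ell^1(G)$ of probability measures. By Reiter's criterion, $G$ is amenable if and only if there are $\rho_m\in\Prob(G)$ with $\|g\rho_m-\rho_m\|_1\to0$ for all $g\in G$.

Let $H\car(X,\mu)$ be a p.m.p.\ action. A \emph{cocycle} is a map $c:H\times X\to G$ satisfying $c(h'h,x)=c(h',hx)c(h,x)$. We write $c|_K$ for its restriction to $K\times X$, where $K<H$. The \emph{skew product} is the measure preserving action
\[
H\car X\times G,\qquad h(x,g)=(hx,c(h,x)g).
\]
For a function $f$ on $X\times G$ we put $hf=f\circ h^{-1}$.

\subsection{Amenable and essentially trivial cocycles}
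The first two notions below are those of \cite[Definition 2.1 and Proposition 2.2(1)]{ITD25}. They play the roles of relative amenability and of intertwining.

\begin{defn}
A cocycle $c:H\times X\to G$ is
\begin{enumerate}
\item \emph{amenable} if there are maps $\xi_m:X\to\Prob(G)$ such that
\begin{equation}\label{eq:amen}
\lim_m\|\xi_m(hx)-c(h,x)\xi_m(x)\|_1=0\quad\text{for a.e.\ $x$ and all $h\in H$;}
\end{equation}
\item \emph{essentially trivial} if there is a map $\xi:X\to\Prob(G)$ such that $\xi(hx)=c(h,x)\xi(x)$ for a.e.\ $x$ and all $h\in H$;
\item \emph{finite-to-one} if the map $h\mapsto c(h,x)$ has finite fibers for a.e.\ $x$.
\end{enumerate}
\end{defn}

Essentially trivial cocycles are amenable, and all three properties pass to subgroups of $H$. By taking product measures, we see that a cocycle into a finite product of groups is amenable (respectively, essentially trivial) whenever all of its coordinates are.

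If the maps $\xi_m$ satisfy \eqref{eq:amen}, then the functions $f_m(x,g)=\xi_m(x)(g)$ are probability densities on $X\times G$. Dominated convergence gives, for every $h\in H$,
\begin{equation}\label{eq:density}
\|hf_m-f_m\|_1=\int_X\|\xi_m(hx)-c(h,x)\xi_m(x)\|_1\,d\mu(x)\longrightarrow0.
\end{equation}

\begin{lem}[cf.\ {\cite[Proposition 2.2(5)]{ITD25}}]\label{lem:reiter}
If a cocycle $c:H\times X\to G$ is amenable and finite-to-one, then $H$ is amenable.
\end{lem}

\begin{proof}
Enumerate $G$. For $w\in X\times G$, let $g_w$ be the first element of $G$ such that the orbit $Hw$ meets $X\times\{g_w\}$, and set
\[
F(w)=\{h\in H\mid h^{-1}w\in X\times\{g_w\}\}.
\]
This set is nonempty, and it is finite because $c$ is finite-to-one. As $g_w$ depends only on the orbit of $w$, we have $F(hw)=hF(w)$. Hence the uniform measure $p(w)\in\Prob(H)$ on $F(w)$ satisfies $p(hw)=hp(w)$. With $f_m$ as in \eqref{eq:density}, put $\rho_m=\int_{X\times G}f_m(w)p(w)\,dw\in\Prob(H)$. Then $\|h\rho_m-\rho_m\|_1\le\|hf_m-f_m\|_1\to0$ for all $h\in H$.
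\end{proof}

\subsection{The cocycles of a coupling}
By ergodic decomposition, measure equivalent groups $\Gamma$ and $\Lambda$ have a coupling on which $\Gamma\times\Lambda$ acts ergodically \cite[Lemma 2.2]{Fu99}.

\begin{note}\label{note:coupling}
Let $(\Omega,\mu)$ be such a coupling, and choose fundamental domains $Y$ for $\Gamma$ and $X$ for $\Lambda$. Define $c:\Lambda\times Y\to\Gamma$ and $b:\Gamma\times X\to\Lambda$ by the conditions
\[
\lambda\cdot y:=c(\lambda,y)\lambda y\in Y,\qquad g\cdot x:=b(g,x)gx\in X.
\]
The dot actions $\Lambda\car Y\cong\Omega/\Gamma$ and $\Gamma\car X\cong\Omega/\Lambda$ are ergodic and preserve the normalized restrictions of $\mu$, and $c$ and $b$ are cocycles over them.
\end{note}

For measurable $E\subset\Omega$, the function $\omega\mapsto|\{\lambda\in\Lambda\mid\lambda\omega\in E\}|$ is $\Lambda$-invariant and has integral $\mu(E)$ over $X$. Therefore
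\begin{equation}\label{eq:finite}
\mu(E)<\infty\quad\Longrightarrow\quad\{\lambda\in\Lambda\mid\lambda\omega\in E\}\text{ is finite for a.e.\ }\omega\in\Omega.
\end{equation}
Taking $E=g^{-1}Y$ for $g\in\Gamma$ shows that $c$ is finite-to-one. By symmetry, so is $b$.

\subsection{From essential triviality to measure equivalence}
The next lemma and the idea of its proof are Sako's \cite[proof of Theorem 30]{Sa09}; see also \cite[Section 2.5]{DD25}.

\begin{lem}\label{lem:sako}
In Notation~\ref{note:coupling}, suppose that $\Gamma=G_1\times G_2$ and $\Lambda=\Lambda_1\times\Lambda_2$, and write $c=(\alpha_1,\alpha_2)$ with $\alpha_i$ taking values in $G_i$. If $\alpha_2|_{\Lambda_1}$ and $\alpha_1|_{\Lambda_2}$ are essentially trivial, then $\Lambda_i$ is measure equivalent to $G_i$ for $i=1,2$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $i=1$. Identify $Y\times\Gamma$ with $\Omega$ through $(y,g)\mapsto g^{-1}y$. Then $\Lambda$ acts by the skew product of $c$, and $s\in\Gamma$ acts by $(y,g)\mapsto(y,gs^{-1})$.

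Let $\eta_2:Y\to\Prob(G_2)$ and $\eta_1:Y\to\Prob(G_1)$ witness the two assumptions, and let $F_j(y)\subset G_j$ be the finite nonempty set on which $\eta_j(y)$ attains its maximum. For an integer $N$, put
\begin{align*}
E_1&=\{(y,g_1,g_2)\mid g_2\in F_2(y),\ |F_2(y)|\le N\},\\
E_2&=\{(y,g_1,g_2)\mid g_1\in F_1(y),\ |F_1(y)|\le N\}.
\end{align*}
The set $E_j$ is $G_j\times\Lambda_j$-invariant, and $\mu(E_1\cap E_2)\le N^2\mu(Y)$. Fix $N$ so large that $E_1\cap E_2$ is non-null.

The function $q(\omega)=|\{\lambda\in\Lambda_2\mid\lambda\omega\in E_1\}|$ is $G_1\times\Lambda$-invariant. Since $\Lambda_2$ preserves $E_2$, applying \eqref{eq:finite} to $E_1\cap E_2$ shows that $q$ is finite a.e.\ on $E_2$. Hence, for $R$ large, the $G_1\times\Lambda_1$-invariant set $E=E_1\cap\{q\le R\}$ is non-null. It has the $G_1$-fundamental domain $E\cap\{g_1=e\}$, of measure at most $N\mu(Y)$. It also has the $\Lambda_1$-fundamental domain $E\cap\Lambda_2X$, of measure
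\[
\int_X|\{\lambda\in\Lambda_2\mid\lambda x\in E\}|\,d\mu(x)=\int_{X\cap\{q\le R\}}q\,d\mu\le R\,\mu(X).
\]
Thus $E$ is a coupling of $G_1$ and $\Lambda_1$.
\end{proof}

\section{Biexact groups and relative solidity}\label{sec:solid}

\subsection{Biexactness}

\begin{defn}\label{def:S}
A group $G$ has \emph{property {\rm(S)}} if there is a map $\theta:G\to\Prob(G)$ such that, for all $s,t\in G$ and $\eps>0$,
\[
\|\theta(sgt)-s\theta(g)\|_1<\eps\quad\text{for all but finitely many }g\in G.
\]
It is \emph{biexact} if it is in addition exact \cite[Definition 15.1.2]{BO08}.
\end{defn}

By \cite[Proposition 15.2.3]{BO08}, this agrees with the definition of biexactness through an amenable action that is used in \cite{DD25}.

\subsection{Relative solidity for cocycles}
The results of this subsection are due to Ioana and Tucker-Drob \cite[Theorem 3.7 and its proof]{ITD25}. The method goes back to Ozawa \cite{Oz04} and to Brothier, Deprez and Vaes \cite{BDV18}. We give complete proofs.

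\begin{lem}\label{lem:escape}
Let $H\car(X,\mu)$ be a p.m.p.\ action and $c:H\times X\to G$ a cocycle into a group with property {\rm(S)}. Let $K<H$, and suppose that there are $h_m\in H$ centralizing $K$ such that $\mu\{x\mid c(h_m,x)=g\}\to0$ for every $g\in G$. Then $c|_K$ is amenable.
\end{lem}

\begin{proof}
Put $g_m(x)=c(h_m,x)^{-1}$ and $\xi_m(x)=\theta(g_m(x))$. Fix $a\in K$. Expanding both sides of $c(h_ma,x)=c(ah_m,x)$ gives
\begin{equation}\label{eq:commute}
g_m(ax)=c(a,x)\,g_m(x)\,c(a,h_mx)^{-1}.
\end{equation}
Given $\eps>0$, choose a finite set $S\subset G$ with $\mu\{x\mid c(a,x)\notin S\}<\eps$. Then choose a finite set $F\subset G$ such that $\|\theta(sgt^{-1})-s\theta(g)\|_1<\eps$ for all $s,t\in S$ and $g\notin F$. For large $m$, each of the conditions
\[
c(a,x)\in S,\qquad c(a,h_mx)\in S,\qquad g_m(x)\notin F
\]
fails on a set of measure less than $\eps$. For the second condition this is because $h_m$ preserves $\mu$. Where all three hold, \eqref{eq:commute} gives $\|\xi_m(ax)-c(a,x)\xi_m(x)\|_1<\eps$. So this quantity tends to $0$ in measure for every $a\in K$. Since $K$ is countable, along a subsequence it tends to $0$ a.e.\ for all $a\in K$.
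\end{proof}

\begin{prop}\label{prop:dichotomy}
Let $K\times L\car(X,\mu)$ be an ergodic p.m.p.\ action, and let $c$ be a cocycle over it into a group $G$ with property {\rm(S)}. If $c|_K$ is nonamenable, then $c|_L$ is essentially trivial.
\end{prop}

\begin{proof}
There are a finite set $F\subset G$ and $\delta>0$ such that, in $L^2(X\times G)$,
\[
\langle h1_{X\times\{e\}},1_{X\times F}\rangle=\mu\{x\mid c(h,x)\in F\}\ge\delta\quad\text{for all }h\in L.
\]
Indeed, otherwise an exhaustion of $G$ by finite sets would yield elements $h_m\in L$ as in Lemma~\ref{lem:escape}. Let $f$ be the unique element of minimal norm in the closed convex hull of $\{h1_{X\times\{e\}}\mid h\in L\}$. It is nonnegative and $L$-invariant, and it is nonzero since $\langle f,1_{X\times F}\rangle\ge\delta$.

Choose summable weights $\eps_a>0$ for $a\in K$, and put $\varphi=\sum_{a\in K}\eps_a(af)^2$. This function is integrable, and it is $L$-invariant because $K$ commutes with $L$. The set $\{x\mid\varphi(x,\cdot)\ne0\}$ is non-null and $K\times L$-invariant, hence conull. Thus $\xi(x)=\varphi(x,\cdot)/\|\varphi(x,\cdot)\|_1\in\Prob(G)$ is defined a.e., and $\xi(hx)=c(h,x)\xi(x)$ for all $h\in L$.
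\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}\label{sec:B}
Let $P,N$ be von Neumann subalgebras of a separable tracial von Neumann algebra $(M,\tau)$, and let $\mathcal U$ be a group of unitaries generating $P$. By \cite[Theorem 2.1 and Corollary 2.3]{Po06}, we have $P\not\prec_MN$ if and only if some sequence $w_m\in\mathcal U$ satisfies $\|E_N(yw_mz)\|_2\to0$ for all $y,z\in M$. By definition \cite[Definition 2.2]{OP10}, $P$ is amenable relative to $N$ if the basic construction $\langle M,e_N\rangle$ has a $P$-central state extending $\tau$. We write $\Tr$ for the canonical trace on $\langle M,e_N\rangle$, so that $\Tr(ye_Nz)=\tau(yz)$.

In the setting of the theorem, put $N=A\rtimes\Sigma$ and $K=C_\Lambda(\Delta)$. Define a cocycle $\kappa:\Lambda\times X\to\Gamma\times\Sigma$ by $\lambda x=\kappa(\lambda,x)x$, and let $c$ be its $\Gamma$-coordinate. The canonical unitaries of the two crossed products are related by
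\begin{equation}\label{eq:fourier}
v_\lambda=\sum_{t\in\Gamma\times\Sigma}u_t1_{\{x\mid\kappa(\lambda,x)=t\}}.
\end{equation}
Hence $\|E_N(u_g^*av_\lambda)\|_2^2=\mu\{x\mid c(\lambda,x)=g\}$ for all $g\in\Gamma$, $\lambda\in\Lambda$ and unitaries $a\in A$. Popa's criterion, applied to the group of all such $av_\lambda$ with $\lambda\in\Delta$, therefore provides elements $h_m\in\Delta$ as in Lemma~\ref{lem:escape}. So $c|_K$ is amenable. Let $f_m$ be the corresponding densities from \eqref{eq:density}.

The projections $e_g=u_ge_Nu_g^*$, $g\in\Gamma$, are pairwise orthogonal and commute with $A$. They satisfy $\Tr(ye_g)=\tau(y)$ for $y\in M$, and $u_te_gu_t^*=e_{sg}$ for $t=(s,\sigma)\in\Gamma\times\Sigma$. Thus
\[
\pi:L^\infty(X\times\Gamma)\to\langle M,e_N\rangle,\qquad\pi(f)=\sum_{g\in\Gamma}f(\cdot,g)e_g,
\]
is a trace preserving embedding, and \eqref{eq:fourier} gives $v_\lambda\pi(f)v_\lambda^*=\pi(\lambda f)$. The states $\Phi_m=\Tr(\,\cdot\,\pi(f_m))$ are $A$-central, and they extend $\tau$ because $\sum_gf_m(\cdot,g)=1$. Moreover, $\|\Phi_m\circ\Ad v_\lambda-\Phi_m\|\le\|\lambda f_m-f_m\|_1\to0$ for $\lambda\in K$.

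A weak$^*$ cluster point $\Phi$ of $(\Phi_m)$ thus extends $\tau$ and is central for the linear span of $\{av_\lambda\mid a\in A,\ \lambda\in K\}$. By the Cauchy--Schwarz inequality, $|\Phi(yT)|$ and $|\Phi(Ty)|$ are at most $\|y\|_2\|T\|$ for $y\in M$ and $T\in\langle M,e_N\rangle$. Since the span is $\|\cdot\|_2$-dense in $A\rtimes K$, the state $\Phi$ is $(A\rtimes K)$-central.
\hfill$\square$

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

We begin with the pigeonhole argument. It is a version of \cite[Theorem 29]{Sa09} in which amenable coordinates are not counted.

\begin{lem}\label{lem:count}
Let $H=H_1\times\dots\times H_n$ be a product of nonamenable groups and $H\car(Z,\zeta)$ a p.m.p.\ action. Let
\[
d=(d_1,\dots,d_r):H\times Z\to G_1\times\dots\times G_r
\]
be a finite-to-one cocycle, where every $G_\ell$ has property {\rm(S)}. Then at least $n$ of the cocycles $d_\ell$ are nonamenable.
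\end{lem}

\begin{proof}
There is a conull Borel subset of $Z$ on which the cocycle identity holds, $d(\cdot,z)$ has finite fibers, and \eqref{eq:amen} holds for each amenable $d_\ell$ with suitable maps $\xi_m$. This set is conull for almost every ergodic component of $\zeta$. Passing to such a component keeps $d$ finite-to-one and does not increase the number of nonamenable coordinates. So we may assume that the action is ergodic.

By Lemma~\ref{lem:reiter}, each $d|_{H_j}$ is nonamenable. Hence there is an index $\ell(j)$ such that $d_{\ell(j)}|_{H_j}$ is nonamenable. By Proposition~\ref{prop:dichotomy}, the cocycle $d_{\ell(j)}$ is essentially trivial on $\prod_{j'\ne j}H_{j'}$, and so it is amenable on $H_{j'}$ for all $j'\ne j$. Therefore $\ell(1),\dots,\ell(n)$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use Notation~\ref{note:coupling} for $\Gamma=\Gamma_1\times\dots\times\Gamma_n$ and $\Lambda=\Lambda_1\times\Lambda_2$. Write $c=(c_1,\dots,c_n)$ and $b=(b_1,b_2)$ in coordinates, and define
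\[
T_i=\{k\mid c_k|_{\Lambda_i}\text{ is nonamenable}\},\qquad i=1,2.
\]
Proposition~\ref{prop:dichotomy} shows that, for $i=1,2$,
\begin{equation}\label{eq:trivial}
c_k|_{\Lambda_{3-i}}\text{ is essentially trivial for every }k\in T_i.
\end{equation}
In particular, $T_1\cap T_2=\emptyset$.

We claim that $|T_1|+|T_2|\ge n$. Give $Z=X\times Y\times Y$ the product probability measure. For $g\in\Gamma$ and $z=(x,y_1,y_2)\in Z$, put
\begin{align*}
gz&=\big(g\cdot x,\ b_1(g,x)\cdot y_1,\ b_2(g,x)\cdot y_2\big),\\
d(g,z)&=\big(c(b_1(g,x),y_1),\ c(b_2(g,x),y_2)\big)\in\Gamma\times\Gamma.
\end{align*}
Since $b_1$, $b_2$ and $c$ are cocycles, these formulas define a p.m.p.\ action $\Gamma\car Z$ and a cocycle over it. For a.e.\ $z$, the map $d(\cdot,z)$ is the composition of $b(\cdot,x)$ with $(\lambda_1,\lambda_2)\mapsto(c(\lambda_1,y_1),c(\lambda_2,y_2))$. Both maps have finite fibers, so $d$ is finite-to-one. Its $2n$ coordinates are
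\[
d_{i,k}(g,z)=c_k(b_i(g,x),y_i)\in\Gamma_k,\qquad i=1,2,\quad k=1,\dots,n.
\]

Suppose that $k\notin T_i$, and let $\xi_m:Y\to\Prob(\Gamma_k)$ witness the amenability of $c_k|_{\Lambda_i}$. For a.e.\ $y_i$ we have
\[
\|\xi_m(\lambda\cdot y_i)-c_k(\lambda,y_i)\xi_m(y_i)\|_1\to0\quad\text{for all }\lambda\in\Lambda_i.
\]
Taking $\lambda=b_i(g,x)$, we see that the maps $z\mapsto\xi_m(y_i)$ witness the amenability of $d_{i,k}$. So at most $|T_1|+|T_2|$ coordinates of $d$ are nonamenable, and Lemma~\ref{lem:count} proves the claim.

Consequently $T_1\sqcup T_2=\{1,\dots,n\}$, and $\Gamma=G_1\times G_2$ with $G_i=\prod_{k\in T_i}\Gamma_k$. By \eqref{eq:trivial}, the $G_2$-coordinate of $c$ is essentially trivial on $\Lambda_1$, and its $G_1$-coordinate is essentially trivial on $\Lambda_2$. Lemma~\ref{lem:sako} now shows that $\Lambda_i$ is measure equivalent to $G_i$ for $i=1,2$.
\end{proof}

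\begin{rem}
With a single copy of $Y$, the coordinates of the composed cocycle would be pulled back from $c_k$ on all of $\Lambda$. One would then have to pass from the amenability of $c_k|_{\Lambda_1}$ and $c_k|_{\Lambda_2}$ to that of $c_k$. With two copies, each coordinate involves only one of the groups $\Lambda_i$, so this question does not arise.
\end{rem}

\end{document}
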